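# Bicriteria LZ77 parsing in O(n log n log log n) time, and exactly in subquadratic time

Claude

*Autonomous unpublished manuscript*

## Abstract

The bicriteria LZ77 parsing problem asks for a shortest encoding of a text of length n whose decompression time is at most T. Farruggia, Ferragina, Frangioni and Venturini solve it in O(n log² n) time and linear space, with additive error (s_max, 2t_max) in size and time. Their exact algorithm takes O(n² log² n) time.

We improve both results in the same model. A Las Vegas algorithm achieves the smaller error (s_max, t_max) in O(n log n log log n) time and linear space. A deterministic algorithm finds the exact optimum, for all T at once, in Õ(n^{2−1/ω}) time, which is O(n^{1.556}). The exact algorithm takes O(n^{1.077}) time if phrase lengths are stored in a fixed-width field. It takes n·polylog n time if phrase lengths are at most polylogarithmic.

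## 1. Problem and results

### 1.1 The model

We use the model of [1]. Nodes 0,…,n are the boundaries between the letters of a text S[1..n]. An edge (i,j) means that S[i+1..j] can be encoded as one phrase. Parsings are the paths from 0 to n, and every (i,i+1) is an edge.

An edge e has a cost vector c(e) = (s(e), t(e)) of positive integers, its size in bits and its decoding time. Costs add along paths, and vectors are compared coordinatewise. Let s_max and t_max be the largest edge costs, and let W = max(s_max, t_max). An edge (i,j) is *maximal* if (i,j+1) is not an edge or has a different cost vector.

We use the same three properties as [1].

- **Small costs.** W = O(log n).
- **Nesting** ([1, Property 1]). If (i,j) is an edge and i ≤ i′ < j′ ≤ j, then (i′,j′) is an edge and c(i′,j′) ≤ c(i,j). In particular, at most 2W maximal edges leave each node.
- **Access** ([3], [1, §3.1]). The maximal edges can be listed in order of their tails in O(n log n) time and O(n) words of space. We call one such listing a *pass*.

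For an integer T, let OPT = OPT(T) be the least s(π) over all 0–n paths π with t(π) ≤ T. The properties are symmetric in s and t, so all results also hold with the two resources exchanged.

We work on a word RAM with Θ(log n)-bit words and constant-time random integers. Õ hides factors polylogarithmic in n.

### 1.2 Previous results

The main theorem of [1] gives a path with s ≤ OPT + s_max and t ≤ T + 2t_max, in O(n log² n) time and O(n) space. It solves the Lagrangian dual by the method of Handler and Zang [4] in O(log n) passes, and then splices two paths.

For the exact problem, [1] gives a dynamic program that takes O(n² log² n) time. The follow-up [2] concerns engineering. I know of no better bound for either problem. The single-criterion problem is solved in one pass [3].

### 1.3 New results

**Theorem 1.** There is a randomized algorithm that either correctly reports that no path has t ≤ T, or returns a path π with

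s(π) ≤ OPT + s_max and t(π) ≤ T + t_max.

It always uses O(n) space and O(n log² n) time. With probability 1 − O(1/n), and hence in expectation, it takes **O(n log n log log n)** time.

Let ω > 2 be any constant such that N×N matrices can be multiplied in O(N^ω) operations by a recursive bilinear algorithm over ℚ.

**Theorem 2.** The values OPT(T) for all T, and an optimal parsing for any one given T, can be computed deterministically in the following times.

- (a) **Õ(n^{2−1/ω})** in general.
- (b) **Õ(nΛ^{ω−1})** if no phrase is longer than Λ.
- (c) **Õ(n^{2−3/(ω+1)})** for LZ77 with unbounded phrases, if the cost of a copy does not depend on its length ℓ once ℓ ≥ ℓ₀, where ℓ₀ = polylog n.

Case (b) applies when the format caps the phrase length, or when the text has no repeat longer than Λ. Case (c) includes a fixed-width length field combined with any distance code allowed by the model.

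| Matrix multiplication used | Time in (a) | Time in (c) |
|---|---|---|
| Schoolbook, ω = 3 | Õ(n^{5/3}) | Õ(n^{5/4}) |
| ω = 2.372 [7] | O(n^{1.579}) | O(n^{1.111}) |
| Any ω > 9/4 [8] | O(n^{1.556}) | O(n^{1.077}) |

The last row uses the fact that the exponent is the same over ℚ and ℂ [12].

These are asymptotic results, and the constants are not optimized. I do not claim linear space for Theorem 2.

**Credit for techniques.** Lemma 4 sharpens the path swapping of [1]. Section 3 uses importance sampling in the style of Langberg and Schulman [9]. Lemma 8 is a matrix version of the near-convex convolution theorem of Bringmann and Cassis [5], which builds on [6]. Section 5 uses pairs of heavy paths, as in [10], to prove an analogue of the bound on irreducible LCP values in [11]. All the lemmas are proved below.

## 2. Trimming and splicing

For λ ≥ 0, write c_λ = s + λt. A path is *λ-shortest* if it minimizes c_λ among the paths with the same endpoints. The first lemma is essentially in [1, 3].

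**Lemma 3.**

(a) If a family of edges, viewed as intervals, covers [u,v], then some u–v path costs at most the sum of their costs.

(b) For every u–v path there is a path of no greater cost that consists of maximal edges, starts at u, and ends at or after v.

*Proof.* (a) At the current node x < v, take a member (i,j) of the family with i ≤ x < j, and move along the nested edge (x, min(j,v)). Each member is used at most once.

(b) Extend the first edge to a maximal edge of the same cost. If it ends before v, trim the rest of the path by (a) and repeat. ∎

Hence, given λ and a partition of [0,n] into blocks, one pass finds a λ-shortest path across every block. We relax the maximal edges in order and clip each head at the end of the current block. Ties can be broken in favour of smaller t.

**Lemma 4 (splicing).** Let P and Q be u–v paths, and let T be a real number with t(Q) ≤ T < t(P). Suppose that at least one of P and Q is λ-shortest. In linear time we can find a u–v path R and an integer vector X = (s(X), t(X)) such that

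- t(X) > T and c_λ(X) ≤ max(c_λ(P), c_λ(Q));
- s(R) ≤ s(X) + s_max and t(R) ≤ T + t_max.

*Proof.* For a node x of P or Q, let X_x be the total cost of the edges of P with head ≤ x and the edges of Q with tail ≥ x. These edges form a prefix of P ending at some p ≤ x and a suffix of Q starting at some q ≥ x.

Suppose P is λ-shortest. Then so is its prefix to p. By Lemma 3(a), the c_λ-cost of this prefix is at most that of the prefix of Q to q. Thus c_λ(X_x) ≤ c_λ(Q). If instead Q is λ-shortest, the same argument on suffixes gives c_λ(X_x) ≤ c_λ(P).

We have X_u = c(Q) and X_v = c(P). So the union of the two node sets contains consecutive nodes x < x′ with t(X_x) ≤ T < t(X_{x′}). Put X = X_{x′}. This vector satisfies the first item.

Let e ∈ P and f ∈ Q be the edges containing [x,x′]. Let Y be the total cost of the edges of P before e and the edges of Q after f. With brackets denoting indicators,

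X_x = Y + [x ∈ Q]·c(f) and X = Y + [x′ ∈ P]·c(e).

Since t(X) > t(X_x) ≥ t(Y), we have X = Y + c(e). There are two cases.

- If x ∉ Q, then x is the tail of e. The edges counted in Y, together with f, cover [u,v]. Their cost is X_x + c(f) ≤ X + c(f).
- If x ∈ Q, the edges counted in Y, together with e and f, cover [u,v]. Their cost is X_x + c(e) = X + c(f).

In both cases the cover has time at most t(X_x) + t_max and size at most s(X) + s_max. Lemma 3(a) turns it into R. ∎

## 3. Proof of Theorem 1

We must find a good multiplier λ in O(log log n) passes. Cutting the text into k blocks changes the dual function by at most the cost of k edges. A weighted sample of the blocks then gives a cheap estimate of that function, and we search on the estimate.

### 3.1 Brackets

Let φ(λ) be the least c_λ-cost of a 0–n path, and let F(λ) = φ(λ) − λT. The function F is concave and piecewise linear. If the instance is feasible, then F(λ) ≤ OPT for all λ ≥ 0.

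Let π_λ be a λ-shortest 0–n path of least time. The right derivative of F is F′(λ) = t(π_λ) − T. One pass gives π_λ, F(λ) and F′(λ).

If F′(0) ≤ 0, then π₀ is optimal and we return it. For λ ≥ nW the path π_λ has minimum time, so if F′(nW) > 0 we report infeasibility. In the remaining case |F′| ≤ nW. Let F* be the maximum of F and let λ* be its least maximizer.

Call [a,b] a *bracket* if F′(a) > 0 ≥ F′(b). Equivalently, a < λ* ≤ b. Binary search over exponents finds a bracket [a₀,b₀] of the form [0,1] or [2^j, 2^{j+1}] in O(log log n) passes. All later brackets lie inside this one. Put

U = (1 + b₀)W ≤ 2(1 + a₀)W.

For λ ≤ b₀, every edge has c_λ-cost at most U.

Call a bracket *g-good* if F ≥ F* − gU throughout it. The bracket [a₀,b₀] is n-good, because |F′| ≤ nW.

The *grid* consists of the multiples of 2^{−⌈log₂(nW)⌉} in [a₀,b₀]. It has O(n²W²) points, and F changes by at most 1 between neighbouring points. Put ν = ⌈log₂ n⌉.

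### 3.2 One sampling round

**Lemma 5.** Let g be an integer with (154ν)^{12} ≤ g ≤ n, and let k = ⌈g^{2/3}⌉. Given a g-good bracket with endpoints on the grid, we can compute an interval with endpoints on the grid that is a 77νk-good bracket with probability 1 − O(n^{−3}). This takes O(n log n) time and O(n) space. Moreover, 77νk ≤ g^{3/4}.

*Proof.* The last inequality follows from k ≤ 2g^{2/3} and g^{1/12} ≥ 154ν.

Let [a,b] be the bracket and μ its midpoint. For a function f on [a,b], let f° be f minus the affine function that agrees with f at a and b. If f is concave, then f° is concave and 0 ≤ f° ≤ 2f°(μ). Since the bracket is g-good, F°(μ) ≤ gU.

*Blocks.* Split [0,n] into k blocks of length at most ⌈n/k⌉. Let φ_j(λ) be the least c_λ-cost of a path across block j.

Cutting a path at a block boundary replaces at most one edge by two nested edges, which adds at most U to its cost. Thus 0 ≤ Σφ_j − φ ≤ kU on [a,b]. Since F° = φ°, it follows that

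|Σ_j φ_j° − F°| ≤ kU.  (1)

Compute every φ_j at a, μ and b, and compute F(a) and F(b). This takes O(1) passes. Let m_j be the least power of two that is at least max(1, φ_j°(μ)). By (1),

M := Σ_j m_j ≤ 2(g + k)U + k ≤ 5gU.

*The estimate.* Draw r = ⌈k/ν⌉ independent indices j₁,…,j_r, choosing j with probability m_j/M. Define

G = (F − F°) + (1/r) Σ_{i=1}^{r} (M/m_{j_i}) φ°_{j_i}.

Here F − F° is a known affine function, so G is concave.

For fixed λ, each term of the sum lies in [0, 2M] and has mean Σ_j φ_j°(λ). By Hoeffding's inequality, except with probability 2e^{−6ν}, the average differs from this mean by at most

2M√(3ν/r) ≤ 10√3·gUν/√k ≤ 18νkU.

Put ε = 19νkU. By (1) and a union bound, with probability 1 − O(n^{−3}) we have |G − F| ≤ ε at every grid point of [a,b]. Assume that this holds.

*The new bracket.* Let G* be the maximum of G over the grid points of [a,b]. Let J be the set of those points at which G ≥ G* − 2ε − 1. Return [min J, max J].

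The neighbouring grid points λ⁻ < λ* ≤ λ⁺ both have F ≥ F* − 1, and hence G ≥ F* − 1 − ε. Since G* ≤ F* + ε, both belong to J. So the returned interval is a bracket.

We also have G* ≥ F* − 1 − ε. Hence every point of J has

F ≥ F* − 4ε − 2 ≥ F* − 77νkU.

By concavity, this holds on the whole returned interval.

*Cost.* In one more pass, store the maximal edges whose tails lie in sampled blocks. Since k ≥ ν, there are O(r·⌈n/k⌉·W) = O(n) of them. One evaluation of G therefore takes O(n) time.

As G is concave, binary searches find G*, min J and max J with O(log n) evaluations. The m_j are powers of two, so all values of G on the grid have a common denominator of O(log n) bits. The arithmetic is therefore exact. ∎

### 3.3 The algorithm

**Sampling.** Start with [a₀,b₀] and g = n. While g ≥ (154ν)^{12}, run the procedure of Lemma 5 and replace g by 77νk. After each round, check with two passes that the returned interval is a bracket. If it is not, keep the old bracket.

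The resource bounds of a round hold whether or not its input is good. There are O(log log n) rounds. We always end with a bracket [a₁,b₁], and with probability 1 − O(1/n) it is g-good for some g = O(ν^{12}).

**Bisection.** Now bisect, maintaining a bracket [a,b], until

Γ := (b − a)·min(F′(a), −F′(b)) < 1 + a.  (2)

This always takes O(log n) steps, because b₁ − a₁ and |F′| are O(nW).

Suppose that [a₁,b₁] is g-good, and let w be its width. After i ≥ 1 steps, [a,b] has width 2^{−i}w and lies in one half of [a₁,b₁].

- If it lies in the right half, concavity gives F′(a)·w/2 ≤ F(a) − F(a₁) ≤ gU.
- If it lies in the left half, concavity gives −F′(b)·w/2 ≤ F(b) − F(b₁) ≤ gU.

In both cases Γ ≤ 2^{1−i}gU ≤ 2^{2−i}gW(1 + a). So (2) holds after O(log(gW)) = O(log log n) steps.

**Splicing.** Let P = π_a and Q = π_b, so that t(Q) ≤ T < t(P).

- If F′(a) ≤ −F′(b), put λ = b. Then Q is λ-shortest, and c_λ(P) − λT = F(a) + (b − a)F′(a) ≤ OPT + Γ.
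- Otherwise put λ = a. Then P is λ-shortest, and c_λ(Q) − λT = F(b) − (b − a)F′(b) ≤ OPT + Γ.

Lemma 4 gives R and X with s(X) + λ(t(X) − T) ≤ OPT + Γ. We have t(X) ≥ T + 1 and λ ≥ a. So (2) gives

s(X) ≤ OPT + Γ − a < OPT + 1.

By integrality, s(X) ≤ OPT. Therefore s(R) ≤ OPT + s_max and t(R) ≤ T + t_max.

The random choices affect only the running time. This proves Theorem 1. ∎

## 4. The exact algorithm

We divide the graph into layers and compute tables of trade-offs between pairs of layers. There are few wide layers, so dynamic programming can cross them cheaply. At narrow layers we join tables by polynomial matrix multiplication. This is fast because all entries of a table are close to a single convex function.

### 4.1 Profiles

For u < v, define the *profile*

p_{uv}(δ) = min over u–v paths π of max(s(π) − δ, t(π)), for δ ∈ ℤ.

A u–v path of cost at most (B,T) exists if and only if p_{uv}(B − T) ≤ T. So the profile encodes the entire Pareto frontier.

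**Lemma 6.** There is a convex function q with q ≤ p_{uv} ≤ q + W.

*Proof.* Let C be the convex hull of the cost vectors of the u–v paths. Put

q(δ) = min over (s,t) ∈ C of max(s − δ, t).

This is a partial minimum of a jointly convex function, so it is convex. Clearly q ≤ p_{uv}.

The minimum is attained at a Pareto-minimal point (B,T) of C. If this point is a vertex of C, it is the cost of a path, and we are done.

Otherwise it lies inside a side of C of negative slope. The ends of this side are c(P) and c(Q) for two paths with t(Q) < T < t(P). For some λ > 0, both paths are λ-shortest and have c_λ-cost B + λT.

Apply Lemma 4. From t(X) > T and c_λ(X) ≤ B + λT we get s(X) < B. Hence c(R) ≤ (B + W, T + W), and so p_{uv}(δ) ≤ q(δ) + W. ∎

### 4.2 Layers and tables

Append one extra node, reached only from the old last node by an edge of cost (1,1). This shifts the frontier by (1,1). In this section, n denotes the new last node.

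Let z₀ = 0, and let z_k be the largest head of an edge leaving z_{k−1}, until z_m = n. The *layers* are V₀ = {0} and V_k = {z_{k−1}+1, …, z_k}. In particular, V_m = {n}.

By nesting, any two nodes of a layer are joined by an edge. Also by nesting, no edge with tail ≤ z_{k−1} has head > z_k. So paths never skip a layer.

For k ≥ 1, let H_k ⊆ V_k be the set of heads of the maximal edges (x,y) with x ≤ z_{k−1} < y. Let H₀ = {0}. The *width* of layer k is w_k = |H_k|. Then w_k ≥ 1, w₀ = w_m = 1 and Σw_k ≤ n + 1.

For i < j, put D_{ij} = W(2W + 1)(j − i). The *table* 𝒯_{ij} lists p_{uv}(δ) for all u ∈ H_i, v ∈ H_j and |δ| ≤ D_{ij}.

**Lemma 7.** Let i < j, u ∈ H_i and v ∈ H_j.

(a) Both costs of every Pareto-optimal u–v path are at most D_{ij}.

(b) If i < k < j and |δ| ≤ D_{ij}, then

p_{uv}(δ) = min { p_{uy}(δ₁) + p_{yv}(δ₂) : y ∈ H_k, δ₁ + δ₂ = δ, |δ₁| ≤ D_{ik}, |δ₂| ≤ D_{kj} }.

(c) From 𝒯_{ij} we can compute, in O(D_{ij}) time, a convex function α such that every profile in the table lies between α and α + 5W.

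(d) After Õ(n) global preprocessing, 𝒯_{ij} can be computed in time Õ(w_i(j − i)² + w_i w_j(j − i)).

*Proof.* (a) If a path has more than W edges inside one layer, replacing them by a single edge lowers both costs. So a Pareto-optimal path has at most (j − i) + W(j − i + 1) ≤ (2W + 1)(j − i) edges.

(b) Concatenating paths shows that the left side is at most the right side.

For the converse, take a path attaining p_{uv}(δ). By Lemma 3 we may assume that all its edges except the last are maximal. Its first node y after z_{k−1} then lies in H_k.

Replace the parts before and after y by Pareto-optimal paths π₁ and π₂ of no greater cost. Put d_r = s(π_r) − t(π_r) for r = 1, 2. By (a), |d₁| ≤ D_{ik} and |d₂| ≤ D_{kj}.

Since D_{ij} = D_{ik} + D_{kj}, we can write δ = δ₁ + δ₂ within the allowed ranges so that either δ_r ≥ d_r for both r, or δ_r ≤ d_r for both r. The two maxima max(s(π_r) − δ_r, t(π_r)) are then attained in the same coordinate. Their sum is therefore max(s(π₁π₂) − δ, t(π₁π₂)), which is at most p_{uv}(δ).

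(c) Moving an endpoint of a path within its layer requires either trimming or one extra edge. So any two profiles in the table differ by at most 2W.

Let p̂ be the greatest convex minorant of any one profile p in the table, found by a convex hull scan. Lemma 6 gives p̂ ≤ p ≤ p̂ + W. Take α = p̂ − 2W.

(d) For κ ∈ {1,…,W}², let ρ_κ(x) be the largest head of an edge leaving x with cost at most κ. Put ρ_κ(x) = x if there is no such edge. All these values can be tabulated from the maximal edges in Õ(n) time. By nesting, each ρ_κ is nondecreasing.

Let R_u(b) be the farthest node reachable from u with cost vector at most b. Considering the last edge of a path and using monotonicity gives

R_u(b) = max( {u} ∪ { ρ_κ(R_u(b − κ)) : κ ≤ b } ).

Evaluate this for all u ∈ H_i and all b ∈ {0,…,D_{ij}}². This takes Õ(w_i(j − i)²) time.

By trimming, a u–v path of cost at most b exists if and only if R_u(b) ≥ v. By (a), a coordinate of b above D_{ij} may be replaced by D_{ij}. Each entry p_{uv}(δ) is the least T for which the budget (T + δ, T) suffices, so it takes one binary search. ∎

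### 4.3 Joining two tables

**Lemma 8.** Let α and β be given convex functions on integer intervals I and J, where |I|, |J| ≥ 2 and |I| + |J| = D. Let Δ ≥ 1 be an integer. Let A_{uy}: I → ℤ and B_{yv}: J → ℤ satisfy

α ≤ A_{uy} ≤ α + Δ and β ≤ B_{yv} ≤ β + Δ,

where each of u, y and v ranges over at most w values. Assume that all numbers have O(log n) bits. Then all the values

C_{uv}(x) = min { A_{uy}(i) + B_{yv}(j) : y arbitrary, i + j = x }

can be computed in Õ(w^ω DΔ) time.

*Proof.* Let γ(x) = min_{i+j=x} (α(i) + β(j)). This function is convex, and we compute it by merging the slopes of α and β.

For f ∈ {α, β, γ} and real σ, define

f^σ(x) = f(x) − σx − min_{x′} (f(x′) − σx′).

This function is convex and has minimum 0. Let μ_σ be the minimum subtracted when f = γ. It is the sum of the minima subtracted for α and for β. Therefore

α^σ(i) + β^σ(j) = [α(i) + β(j) − γ(i+j)] + γ^σ(i+j),  (3)

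and the term in square brackets is nonnegative.

*Step 1: choose slopes.* Let σ range over the differences γ(x+1) − γ(x). Define the intervals

Z_σ(c) = {x : γ^σ(x) ≤ cΔ}.

The intervals Z_σ(1) cover I + J. Find their endpoints by binary search. Use the greedy algorithm for interval covering to select a subcover of minimum cardinality, and let Σ be its set of slopes. We claim that

Σ_{σ∈Σ} |Z_σ(3)| ≤ 10D.  (4)

First we show that each Z_σ(3) is covered by five intervals of the form Z_{σ′}(1). One of them is Z_σ(1). For c = 1, 2, consider the points x to the right of Z_σ(1) with cΔ < γ^σ(x) ≤ (c+1)Δ. If there are any, let x₀ be the leftmost, and put σ′ = γ(x₀) − γ(x₀−1). Then σ′ ≥ σ and γ^{σ′}(x₀) = 0. Each of these points x satisfies

γ^{σ′}(x) = γ^σ(x) − γ^σ(x₀) − (σ′ − σ)(x − x₀) ≤ Δ.

So two intervals suffice on the right. By symmetry, two suffice on the left.

Now suppose that some point lies in eleven of the intervals Z_σ(3) with σ ∈ Σ. Two of these cover the union of all eleven. We could then replace the eleven corresponding members of the subcover by ten intervals, contradicting minimality. This proves (4).

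*Step 2: locate the optimal pairs.* Put

I_σ = {i : α^σ(i) ≤ 3Δ} and J_σ = {j : β^σ(j) ≤ 3Δ}.

These are intervals, and we find them by binary search. If j₀ is a zero of β^σ, then (3) gives I_σ + j₀ ⊆ Z_σ(3). So |I_σ| ≤ |Z_σ(3)|, and likewise |J_σ| ≤ |Z_σ(3)|.

Suppose (y,i,j) attains C_{uv}(x). Then α(i) + β(j) ≤ C_{uv}(x) ≤ γ(x) + 2Δ. Choose σ ∈ Σ with x ∈ Z_σ(1). By (3), α^σ(i) + β^σ(j) ≤ 3Δ, so (i,j) ∈ I_σ × J_σ.

It therefore suffices to minimize over each rectangle I_σ × J_σ with σ ∈ Σ, and to keep the best result.

*Step 3: one rectangle.* On I_σ × J_σ we have

0 ≤ A_{uy}(i) + B_{yv}(j) − σ(i + j) − μ_σ ≤ 8Δ.

So the integer A_{uy}(i) + B_{yv}(j) is determined by i + j and its residue modulo K = 8Δ + 1. Form two matrices of polynomials in ξ. Their (u,y) and (y,v) entries are, respectively,

Σ_{i∈I_σ} ξ^{2K(i − min I_σ) + (A_{uy}(i) mod K)},

Σ_{j∈J_σ} ξ^{2K(j − min J_σ) + (B_{yv}(j) mod K)}.

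Multiply the two matrices. All coefficients are nonnegative, and two residues sum to less than 2K. So the nonzero coefficients of the (u,v) entry of the product identify exactly the pairs (i + j, A_{uy}(i) + B_{yv}(j)) that occur in the rectangle.

The degrees are O(Δ|Z_σ(3)|). With fast matrix and polynomial multiplication, the product takes Õ(w^ω Δ|Z_σ(3)|) time. Summing over Σ and using (4) completes the proof. ∎

Combining Lemma 8 with Lemma 7(b) and (c), we can compute 𝒯_{ij} from 𝒯_{ik} and 𝒯_{kj} in Õ(w^ω(j − i)) time whenever w_i, w_k, w_j ≤ w. We call this operation *removing* layer k.

### 4.4 The order of removals

Let N(w) be the number of layers of width greater than w.

**Proposition 9.** For any power of two h ≤ 2n, the output of Theorem 2 can be computed in time

Õ( n + h·N(h)² + Σ_{w=1,2,4,…,h} w^ω N(w/2) ).  (5)

*Proof.* Initially, call a layer *active* if its width is at most h. Layers 0 and m are active. We maintain the table of each pair of consecutive active layers.

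*Initial tables.* We compute these by Lemma 7(d).

A pair with j = i + 1 costs Õ(w_i² + w_j²). Summed over all such pairs, this is within the last term of (5).

For the other pairs, every layer strictly between i and j is wider than h. Their values j − i therefore sum to at most 2N(h). Their total cost is Õ(hN(h)² + h²N(h)), which is also within (5).

*Removals.* Run stages w = h, h/2, …, 1. At the start of stage w, the active layers are exactly those of width at most w. The stage removes those of width greater than w/2, except layers 0 and m.

It does so in O(log n) sweeps. Each sweep removes the first, third, fifth, … of the layers still to be removed in this stage. No two layers removed in one sweep are consecutive active layers.

When a layer is removed between active neighbours i and j, every layer strictly between i and j has width greater than w/2. Within one sweep, these open intervals (i,j) are disjoint, and j − i ≤ 2(j − i − 1). So the values j − i sum to at most 2N(w/2). The sweep costs Õ(w^ω N(w/2)).

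*Output.* At the end we have 𝒯_{0m}. By Lemma 7(a), only budgets in {0,…,D_{0m}}² matter, and one lookup decides whether such a budget suffices. Since D_{0m} = Õ(n), binary searches give all the values OPT(T) in Õ(n) time.

To recover a path for a sufficient budget (B,T), keep all the tables and start from the entry p_{0n}(B − T). Undo the removals in reverse order. At each one, try all y and δ₁ in Lemma 7(b) to find a minimizer. This costs no more than the removal did.

At each initial table, backtrack through the recurrence in Lemma 7(d) and trim. The concatenated path satisfies max(s − (B − T), t) ≤ p_{0n}(B − T) ≤ T. So its cost is at most (B,T). ∎

**Proof of Theorem 2(a) and (b).** We have N(w) ≤ (n+1)/w, so (5) is Õ(n²/h + nh^{ω−1}). Taking h = Θ(n^{1/ω}) gives (a).

In case (b), every layer has at most Λ nodes, and we may assume Λ ≤ n. Take h with Λ ≤ h < 2Λ. Then N(h) = 0, and (5) is Õ(nΛ^{ω−1}). ∎

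## 5. Proof of Theorem 2(c)

This section uses the definition of LZ77 itself, and n is again the length of the text. For j ≥ i + 2, the pair (i,j) is an edge if S[i+1..j] = S[i+1−d..j−d] for some 1 ≤ d ≤ i. Its cost is that of a copy of length j − i at the least such distance d. The cost of a copy is nondecreasing in its distance and in its length.

We may assume ℓ₀ ≥ 2. Call an edge *long* if its length is at least ℓ₀. By hypothesis, the cost of a long edge depends only on d. So the distances 1,…,n fall into at most 2W intervals on which this cost is constant. We call these intervals *classes* and name each by its largest distance E.

We will show that Σw_k² = Õ(n).

For distinct nodes x and y, let match(x,y) be the pair consisting of

- the length of the longest common suffix of S[1..x] and S[1..y], and
- the length of the longest common prefix of S[x+1..n] and S[y+1..n].

Let 𝒜_E(x) be the set of coordinatewise maximal pairs in

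{ match(x,y) : max(0, x − E) ≤ y < x }.

**Lemma 10.** For every E, Σ_x |𝒜_E(x)| = O(n log² n).

*Proof.* Consider the trie of the reversed prefixes of S and the trie of the suffixes of S, with an end marker appended to each string. Every node x of our graph has one leaf in each trie. The coordinates of match(x,y) are the depths of the lowest common ancestors of the leaves of x and y in the two tries.

Decompose both tries into heavy paths, so that each root-to-leaf path meets O(log n) of them. Let Π be a pair of heavy paths, one from each trie. Say that x *meets* Π if its two root-to-leaf paths meet the respective members of Π. There are O(n log² n) such incidences (x,Π).

For an incidence (x,Π), let q_Π(x) be the pair of depths of the last vertices that the two paths of x share with Π. If distinct x and y both meet Π, then

match(x,y) ≥ min(q_Π(x), q_Π(y)),  (6)

where the minimum is coordinatewise. Equality holds if both lowest common ancestors lie on Π.

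For each element of 𝒜_E(x), choose a witness y. Assign the element to the pair Π that contains the two lowest common ancestors.

Distinct maximal pairs differ in both coordinates. So for fixed (x,Π), at most two assigned elements agree with q_Π(x) in some coordinate. Charge these to (x,Π). By equality in (6), any other assigned element equals q_Π(y) and is strictly below q_Π(x) in both coordinates. Charge it to (y,Π).

An incidence (y,Π) receives at most one charge of this second kind. Indeed, suppose that it is charged by both x and x′, with y < x < x′. Then x′ − E ≤ y < x, so x is among the nodes considered in 𝒜_E(x′). By (6), match(x′,x) exceeds q_Π(y) in both coordinates. This contradicts q_Π(y) ∈ 𝒜_E(x′).

So each incidence is charged at most three times. ∎

**Lemma 11.** Let (i,j) be a long maximal edge of class E, and let i ≤ x < j. Then 𝒜_E(x) contains a pair whose second coordinate is j − x.

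*Proof.* Let d ≤ E be the distance of the edge. Then match(x, x − d) ≥ (x − i, j − x), so some pair in 𝒜_E(x) is at least (x − i, j − x).

Suppose its second coordinate exceeds j − x. Then S[i+1..j+1] has a copy at distance at most E. So (i,j+1) is an edge of cost at most c(i,j), and by nesting the two costs are equal. This contradicts the maximality of (i,j). ∎

Let a_{k,E} be the number of distinct heads j of long maximal edges (i,j) of class E with i ≤ z_{k−1} < j. These heads lie in V_k.

By Lemma 11, such a head j contributes an element to 𝒜_E(x) for every x with z_{k−1} ≤ x < j. Different heads contribute different elements. The numbers j − z_{k−1} are distinct positive integers, so

Σ_{z_{k−1} ≤ x < z_k} |𝒜_E(x)| ≥ 1 + 2 + … + a_{k,E} ≥ a_{k,E}²/2.

Summing over k and using Lemma 10 gives Σ_k a_{k,E}² = O(n log² n).

Edges that are not long contribute fewer than ℓ₀ heads to H_k. Hence w_k ≤ ℓ₀ + Σ_E a_{k,E}. There are at most 2W classes, so the Cauchy–Schwarz inequality gives Σ_k w_k² = Õ(n).

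It follows that N(w) = Õ(n/w²). The bound (5) becomes Õ(n²/h³ + nh^{ω−2}). Taking h = Θ(n^{1/(ω+1)}) gives Õ(n^{2−3/(ω+1)}). This completes the proof of Theorem 2. ∎
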